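# Butler's conjecture is false, but holds for general bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler conjectured in 1997 that, on a general curve of genus $g\ge3$, the dual span construction identifies birationally the moduli spaces of generated stable coherent systems of types $(r,d,r+s)$ and $(s,d,r+s)$. We disprove this in every genus $g\ge 3$. For $d>(2g-2)r$ we determine all types for which one space is empty and the other is not. We also prove that the predicted stability does hold for a general bundle with a general generating space of sections, in every rank, degree and genus $g\ge3$.

## 1. Introduction

Let $C$ be a smooth complex projective curve of genus $g$ with canonical bundle $K$. A *coherent system* of type $(r,d,n)$ is a vector bundle $E$ of rank $r$ and degree $d$ with an $n$-dimensional subspace $V\subset H^0(E)$. Throughout, $n=r+s$ with $r,s\geq1$. If $V$ generates $E$, the sequence
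$$0\to F^*\to V\otimes\mathcal O\to E\to0\tag{1}$$
defines the *dual span* $F$, of rank $s$ and degree $d$.

Let $S_0(r,d,n)$ be the moduli space of generated systems that are $\alpha$-stable for small $\alpha>0$. This means that $E$ is semistable, and that $\dim(V\cap H^0(E'))/\operatorname{rk}E'<n/r$ for each proper subbundle $E'$ of the same slope. The condition holds whenever $E$ is stable.

**Butler's conjecture** [B2, Conjecture 2]. *Let $C$ be general of genus $g\ge3$. For $(E,V)$ general in any component of $S_0(r,d,n)$, the system $(F,V^*)$ lies in $S_0(s,d,n)$, and this defines a birational map between the two spaces.*

### Previous results

- Butler [B1] proved that $F$ is stable if $E$ is stable, $\mu(E)>2g$ and $V=H^0(E)$.
- The case $r=1$ is settled. Bhosle, Brambila-Paz and Newstead [BBN] proved semistability, Farkas and Larson [FL] stability, and Brambila-Paz and Newstead [BN] birationality.
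- Some cases of types $(2,d,4)$ and $(2,d,5)$ are known [BMNO, CH, BO]. The analogous statement in genus 2, which Butler excluded, fails [BMNO, Example 3.7].
- The strongest result in arbitrary rank is due to Feyzbakhsh, Novik and Ortega [FNO, November 2026]. Using curves on K3 surfaces, they prove that the general dual span is stable when $g\ge8$ and $d>(2g-2)r$. They record the conjecture as open in higher rank.

### New results

"General curve" refers to a dense open subset of moduli, which may depend on the numerical type.

**Theorem 1.** *Let $C$ be any non-hyperelliptic curve of genus $g\ge3$. Then $S_0(2g-2,\,4g-3,\,2g)$ contains a system with stable underlying bundle, but no member of this space has semistable dual span, and $S_0(2,\,4g-3,\,2g)=\emptyset$. Hence Butler's conjecture is false in every genus $g\ge3$.*

**Theorem 2.** *Let $C$ be general of genus $g\ge3$, and let $d\ge rg+s$. Let $E$ be a general stable bundle of rank $r$ and degree $d$, and $V\subset H^0(E)$ a general subspace of dimension $r+s$. Then $V$ generates $E$ and the dual span is stable.*

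The inequality $d\ge rg+s$ says only that a general $E$ has $r+s$ independent sections, so it cannot be weakened. The dual span is an involution and stability is open. Thus the component of $S_0(r,d,n)$ containing these systems maps birationally onto a component of $S_0(s,d,n)$.

For $d>(2g-2)r$ this component is all of $S_0(r,d,n)$ [BMNO, Theorem 3.3]. For general curves, Theorem 2 therefore extends the high-slope theorem of [FNO] from $g\geq 8$ to $g\ge3$, and to general bundles of every slope greater than $g$.

Put $q=g^2-3g+3$.

**Theorem 3.** *Let $C$ be general of genus $g\ge3$, and let $d>(2g-2)r$. If $d\ge rg+s$, then $S_0(r,d,n)$ and $S_0(s,d,n)$ are both non-empty. If $d<rg+s$, then $S_0(r,d,n)$ is empty, while $S_0(s,d,n)$ is non-empty if and only if*
$$d>2s\qquad\text{and}\qquad (g-1)d\ge gs+qr.\tag{2}$$

For $r\ge3$, the triple $(r,s,d)=(r,(g-1)r,(2g-1)r-1)$ satisfies $(2g-2)r<d<rg+s$ and satisfies (2) strictly. So in each genus the counterexamples include all lattice points of a non-empty open cone.

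The conjecture also fails in bounded rank.

**Theorem 4.** *Let $C$ be general of even genus $g\ge6$. On a non-empty open subset of $S_0(4,2g+5,7)$ the dual span is not semistable.*

### Method

Our subject, dual spans, is also that of Brivio, Fallucca and Favale [BFF]. They study dual spans of line bundles as $V$ moves in a Grassmannian. They prove stability by using the multiplication map $V\otimes H^0(K)\to H^0(L\otimes K)$ to control sections, and then comparing the evaluation sequence of a destabilizing bundle with the ambient one. They then transfer stability from a curve to a variety containing it.

Sections 2 and 3 use a similar multiplication map in arbitrary rank, and also multiplication by $K(-p)$ and by vector bundles. Section 4 transfers stability from the components of a reducible curve.

Several ideas are borrowed. Bounding sections by means of the dual span of $K$ goes back to Mercat [Me]. Lange and Newstead [LN] use that bundle to construct stable bundles of slope slightly above 2. Parameter counts for destabilizing diagrams appear in [Mi] and [FNO]. Degeneration to elliptic and rational curves is the method of [FL] in rank one.

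### Conventions

For a smooth curve $X$, fix $V=\mathbb C^n$. Let $\mathcal R_X(d)$ be the open subscheme of the Quot scheme parametrizing sequences (1) with $E$ locally free of rank $r$ and degree $d$, and with $H^0(F^*)=0$. Every component has dimension at least $\chi(F\otimes E)$.

We use freely that stability is open and that the stack of bundles of given rank and degree is irreducible. We write $\mu_{\min}$ for the smallest Harder–Narasimhan slope.

## 2. The counterexample

In Sections 2 and 3, $C$ is non-hyperelliptic of genus $g\ge3$. Define $Q$ by
$$0\to K^{-1}\to H^0(K)^*\otimes\mathcal O\to Q\to0 .$$
It has rank $g-1$ and slope 2, and it is stable by Paranjape and Ramanan [PR]. Max Noether's theorem says that $H^0(K)^{\otimes2}\to H^0(K^2)$ is onto. Hence $H^0(Q)=H^0(K)^*$, and $h^1(Q)=q$ by Riemann–Roch. For any bundle $G$,
$$\ker\big(H^0(G)\otimes H^0(K)\to H^0(G\otimes K)\big)=\operatorname{Hom}(Q,G).\tag{3}$$

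**Lemma 2.1.** *At a point of $\mathcal R_C(d)$ with $\operatorname{Hom}(K,E)=0$, we have $\operatorname{Hom}(F,Q)=0$.*

*Proof.* A map $F\to Q$ lifts to a map $V^*\otimes\mathcal O\to H^0(Q)\otimes\mathcal O$. The lift restricts to a map $E^*\to K^{-1}$, which is zero by hypothesis. So the lift factors through $F$, and it vanishes because $H^0(F^*)=0$. ∎

**Lemma 2.2.** *Let $\Xi$ be a direct sum of line bundles of non-negative degree, with $H^0(\Xi)=0$ and $K\otimes\Xi$ generated. Let*
$$0\to K\otimes\Xi\to E\to K^{\oplus h}\to0$$
*be given by $h$ linearly independent classes in $H^1(\Xi)$. Then the sequence is exact on global sections, $E$ is generated, $h^1(E)=h$, $\mu_{\min}(E)\ge2g-2$, and $\operatorname{Hom}(K,E)=0$.*

*Proof.* No summand of $\Xi$ is trivial, so $H^1(K\otimes\Xi)=0$. This gives the first three claims, and the fourth is clear. Finally, $\operatorname{Hom}(K,E)$ is the kernel of the connecting map $\mathbb C^h\to H^1(\Xi)$, which is injective. ∎

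**Proof of Theorem 1.** Take a line bundle $\xi$ of degree 1 with $H^0(\xi)=0$, and put $L=K\otimes\xi$. Then $h^0(L)=g$. Also $L$ is generated, since $H^0(\xi^{-1}(p))=0$ for all $p$. As $h^1(\xi)=g-2\ge1$, there is a non-split extension
$$0\to L\to E\to K\to0 .$$
By Lemma 2.2, $E$ is generated, $h^0(E)=2g$ and $\operatorname{Hom}(K,E)=0$. The dual spans of the three complete systems form an exact sequence
$$0\to Q\to F\to P\to0,\tag{4}$$
where $P$ has rank $g-1$ and degree $2g-1$. By Lemma 2.1, (4) does not split.

*The bundle $P$ is stable.* Otherwise it has a stable quotient $G$ of rank $k<g-1$ with $\mu(G)\le2+\frac1{g-1}$. By integrality, $\deg G\le2k$. Thus $\operatorname{Hom}(Q,G)=0$. Since $H^0(G^*)\subset H^0(P^*)=0$, equation (3) gives
$$g\,h^0(G)\le h^0(G\otimes K)=\deg G+k(g-1)\le k(g+1).$$
So $h^0(G)\le k$. But $G$ is generated and non-trivial, a contradiction.

*The bundle $F$ is stable.* Put $\nu(G)=\deg G-2\operatorname{rk}G$, so that $\nu(Q)=0$ and $\nu(P)=\nu(F)=1$. Subsheaves of $Q$ have $\nu\le0$, with equality only for $0$ and $Q$. Proper subsheaves of $P$ have $\nu\le0$. A proper subbundle $G\subset F$ with $\mu(G)\ge\mu(F)$ has $\nu(G)\ge1$. It must therefore map onto $P$ and meet $Q$ in zero. This would split (4).

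So $(F,H^0(E)^*)$ lies in $S_0(2g-2,4g-3,2g)$. The dual span of any member of this space has rank 2, degree $4g-3$ and at least $2g$ independent sections. But a semistable bundle of rank 2 and degree $4g-3$ has slope greater than $2g-2$, and hence has $h^0=2g-1$. This proves the remaining assertions. ∎

## 3. Dual spans of small slope

For a coherent system $(G,U)$ and a bundle $B$, let
$$\pi_B\colon U\otimes H^0(B)\to H^0(G\otimes B)$$
be the multiplication map. Injectivity of $\pi_B$ passes to subsystems of $(G,U)$, to subsheaves of $B$, and to direct sums of bundles $B$. Call $(G,U)$ *good* if $\pi_{K(-p)}$ is injective for all $p\in C$.

**Lemma 3.1.** *Suppose $\mu_{\min}(G)>0$. Write $\mu(G)=1+z$ and $\dim U=(1+\rho)\operatorname{rk}G$.*

1. *Let $G$ be semistable. If $z<1$, then $\pi_K$ is injective. If $z<\frac{g-1}{g-2}$, then $(G,U)$ is good.*
2. *If $(G,U)$ is good and $A$ is a generated bundle with $H^0(A^*)=0$, then $\pi_{K\otimes A^*}$ is injective.*
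3. *If $\pi_K$ is injective, then $\rho\le z/g$.*
4. *If $(G,U)$ is good and $\mu_{\min}(G)>1$, then $\rho\le z/(g-1)$.*
5. *If $(G,U)$ is good and $\operatorname{Hom}(G,Q)=0$, then $\rho\le((g-1)z-1)/q$.*

*Proof.* (1) The first claim follows from equation (3). For the second, $K(-p)$ is generated, and its evaluation kernel $M_p$ is a subsheaf of $Q^*$ of rank $g-2$. By stability of $Q$, a subsheaf of $M_p$ of rank $j\geq 1$ has degree at most $-2j-1$, hence slope at most $-2-\frac1{g-2}$. So $\ker\pi_{K(-p)}\subset\operatorname{Hom}(G^*,M_p)=0$.

(2) A linear form on $H^0(A)$ that kills every $H^0(A(-p))$ descends to a map $A\to\mathcal O$, so it is zero. Thus $H^0(A)$ has a basis of sections each vanishing at some point $p_i$. This gives a surjection $\bigoplus\mathcal O(p_i)\to A$, and hence an inclusion $K\otimes A^*\subset\bigoplus K(-p_i)$.

(3)–(5) Take $B=K$, $K(-p)$ and $K\otimes Q^*$ respectively. Then $h^0(B)$ equals $g$, $g-1$ and $q$. In each case $\pi_B$ is injective and $H^1(G\otimes B)=0$. Riemann–Roch gives, respectively,
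$$g(1+\rho)\le z+g,\qquad(g-1)(1+\rho)\le z+g-1,\qquad q(1+\rho)\le(g-1)(z+g-2).$$
These are the stated bounds, since $q=(g-1)(g-2)+1$. ∎

**Proposition 3.2.** *Suppose $d/s<2+\frac1{g-2}$. Let $\mathcal U\subset\mathcal R_C(d)$ be an open set on which $\mu_{\min}(E)\ge2g-2$ and one of the following holds:*

*(a) $H^1(E)=0$;*

*(b) $d>2s$ and $\operatorname{Hom}(K,E)=0$.*

*Then $F$ is stable on a dense open subset of $\mathcal U$.*

*Proof.* We show that the non-stable locus has dimension less than $\chi(F\otimes E)$.

*Step 1: the destabilizing data.* At a point where $F$ is not stable, choose
$$0\to F_1\to F\to F_2\to0$$
as follows. If $F$ is semistable, $F_2$ is a proper quotient of the same slope. Otherwise $F_2$ is the last Harder–Narasimhan quotient. Then $F_2$ is semistable and $\mu_{\min}(F_1)\ge\mu(F_2)$, with strict inequality unless $\mu(F_2)=d/s$.

Since $H^0(E^*)=0$, we have $V^*\subset H^0(F)$. Put $U_1=V^*\cap H^0(F_1)$ and $U_2=V^*/U_1\subset H^0(F_2)$. Write
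$$s_i=\operatorname{rk}F_i,\qquad n_i=\dim U_i=(1+\rho_i)s_i,\qquad \mu(F_1)=1+x,\qquad\mu(F_2)=1+y.$$
The space $U_2$ generates $F_2$, and $H^0(F_2^*)=0$. So $\mu(F_2)>0$, and
$$\rho_1\ge-1,\qquad\rho_2>0,\qquad x\ge y,\qquad y<\tfrac{g-1}{g-2}\le g-1.\tag{5}$$

The system $(F_2,U_2)$ is good by Lemma 3.1(1). For $(F,V^*)$, the kernel of $\pi_B$ is $\operatorname{Hom}(E,B)$, which vanishes for $B=K(-p)$. Hence $(F,V^*)$ and its subsystem $(F_1,U_1)$ are good.

*Step 2: counting parameters.* Let $W=U_2^*\subset V$ and $E_2=(W\otimes\mathcal O)/F_2^*$. Our point of $\mathcal U$ is determined by three successive choices:

- the subspace $W\subset V$;
- the quotient $W\otimes\mathcal O\to E_2$, with kernel $F_2^*$;
- the quotient $(V\otimes\mathcal O)/F_2^*\to E$, with kernel $F_1^*$.

There are finitely many possible numerical types. For each type, these data are parametrized by a tower consisting of a Grassmannian and two relative Quot schemes. Its dimension at our point is at most
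$$n_1n_2+h^0(F_2\otimes E_2)+h^0(F_1\otimes E).$$

The dual of $H^1(F_2\otimes E_2)$ is the kernel of $\pi_{K\otimes F_2^*}$ for $(F_2,U_2)$, which is zero by Lemma 3.1(2). Also $H^1(F_1\otimes E)^*=\operatorname{Hom}(E,K\otimes F_1^*)=0$ by slopes. So both $h^0$'s are Euler characteristics. By Riemann–Roch,
$$\chi(F\otimes E)-n_1n_2-\chi(F_2\otimes E_2)-\chi(F_1\otimes E)=s_1s_2\Delta,$$
where
$$\Delta=x-\rho_2-\rho_1(g-1-y+\rho_2).$$

*Step 3: $\Delta>0$.* In the range (5), $\Delta$ is strictly decreasing in $\rho_1$. It is non-increasing in $\rho_2$, and strictly decreasing if $\rho_1>-1$. So we may substitute the upper bounds of Lemma 3.1.

For $F_2$ these bounds are $\rho_2\le y/g$ if $y<1$, and $\rho_2\le y/(g-1)$ if $y\ge1$. In particular $y>0$, so $\mu_{\min}(F_1)>1$.

*Case (a).* The map $\pi_K$ is injective for $(F,V^*)$, hence for $(F_1,U_1)$. So $r\le(d-s)/g$ and $\rho_1\le x/g$. If $y<1$, then
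$$\Delta\ge\frac{x-y}g+\frac{(g-1)xy}{g^2}>0.$$
If $y\ge1$, then
$$g(g-1)\Delta\ge x\big(g-1+(g-2)y\big)-gy\ge y\big((g-2)y-1\big)\ge0.$$
Here $\Delta=0$ would force $\rho_1=x/g$ and $\rho_2=y/(g-1)$. Then $r=s_1\rho_1+s_2\rho_2>(s_1x+s_2y)/g=(d-s)/g$, a contradiction.

*Case (b).* Now $x\ge d/s-1>1$. If $y<1$, the bounds $\rho_1\le x/(g-1)$ and $\rho_2\le y/g$ give
$$\Delta\ge y(x-1)/g>0.$$
If $y\ge1$, then $\mu_{\min}(F_1)>2$ by the choice of $F_2$, so $\operatorname{Hom}(F_1,Q)=0$. Also $\operatorname{Hom}(F_2,Q)=0$ by Lemma 2.1. Applying Lemma 3.1(5) to both systems and expanding gives
$$q^2\Delta\ge(x-y)\big(1+(g-1)(g-2)^2(y-1)\big)+(g-1)\big(g-1-(g-2)y\big)^2 .$$
This is positive by (5). ∎

## 4. Gluing

Let $\mathcal N_X(d)\subset\mathcal R_X(d)$ be the open set where $H^1(E)=0$. Put $m_0=\lceil n/r\rceil\ge2$. Say that $r$-dimensional quotients $V\to A_i$, $1\le i\le m$, are *in general position* if $V\to\bigoplus_{i\in I}A_i$ has maximal rank for every subset $I$.

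**Lemma 4.1.** *Let $X$ be a smooth curve of genus $g_X\ge0$, and let $d\ge rg_X+s$. Then $\mathcal N_X(d)$ is non-empty and irreducible. At its general point, $E$ is a general bundle and $V$ is a general subspace of $H^0(E)$. For given distinct points $x_i\in X$, the quotients $V\to E_{x_i}$ are then in general position.*

*Proof.* The scheme $\mathcal N_X(d)$ is open in the vector bundle with fibre $\operatorname{Hom}(V,H^0(E))$ over the irreducible stack of bundles with $H^1(E)=0$. So for the first two assertions it suffices to prove non-emptiness.

Take a general point $p$ and general effective divisors $D_1,\dots,D_r$ of degree $g_X$. Each $\mathcal O(D_i+p)$ is generated, so it has a section $\sigma_i$ with no zero on $D_i+p$. Inside $\bigoplus\mathcal O(D_i+p)$, the sheaf $\bigoplus\mathcal O(D_i)$ and the section $(\sigma_1,\dots,\sigma_r)$ span a generated bundle of degree $rg_X+1$ with $H^1=0$. Positive elementary transformations preserve these two properties together, so we can reach degree $d$. Then $h^0(E)\ge n>r$, and a general $n$-dimensional subspace generates $E$.

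A general bundle has $h^0=0$ or $h^1=0$, as one sees from sums of general line bundles of nearly equal degrees. Apply this to $E(-\sum_{i\in I}x_i)$. It follows that $H^0(E)\to\bigoplus_{i\in I}E_{x_i}$ has maximal rank, and so does its restriction to a general $V$. ∎

**Lemma 4.2.** *For $m\le m_0$, the group $GL(V)$ is transitive on $m$-tuples of quotients in general position.*

*Proof.* This is clear if $mr\le n$. Otherwise $(m-1)r<n<mr$, and $V$ is the kernel of a surjection $\bigoplus A_i\to\mathbb C^{a}$ with $a=mr-n$. Since $V$ maps onto the sum of any $m-1$ of the $A_i$, each map $A_i\to\mathbb C^a$ is onto. In suitable bases of the $A_i$, all these maps are the standard projection. ∎

**Proposition 4.3.** *Let $2\le m\le m_0$. Let $Y$ be a curve of genus $g_Y\in\{0,1\}$, and put $d_Y=rg_Y+s$. Let $X$ be a curve of genus $g_X\ge1$, and let $d_X\ge rg_X+s$. Put*
$$g=g_X+g_Y+m-1,\qquad d=d_X+d_Y.$$
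*Assume both of the following:*

- *$g_X=1$, or $F$ is stable at the general point of $\mathcal N_X(d_X)$;*
- *$g_Y=0$, or $d\ge rg+s$.*

*Then on a general curve $C$ of genus $g$ there is a point of $\mathcal R_C(d)$ with $F$ stable and $H^0(E^*)=0$. If $d\ge rg+s$, it can be taken in $\mathcal N_C(d)$.*

*Proof.* Write $M=F^*$. Fix distinct points $x_1,\dots,x_m\in X$ and $y_1,\dots,y_m\in Y$. Take general points of $\mathcal N_X(d_X)$ and $\mathcal N_Y(d_Y)$. By Lemmas 4.1 and 4.2, we can move the second by $GL(V)$ so that $M_{X,x_i}=M_{Y,y_i}$ as subspaces of $V$, for all $i$. This gives a sequence (1) on the nodal curve $C_0=X\cup Y$ of genus $g$ obtained by identifying $x_i$ with $y_i$.

*Step 1: $M_X$ and $M_Y$ are semistable.* If $Y=\mathbb P^1$, then $M_Y$ has rank $s$, degree $-s$ and no sections. So it is $\mathcal O(-1)^{\oplus s}$.

On an elliptic curve, $\mathcal N$ is defined by the symmetric conditions $H^0(E^*)=H^0(F^*)=0$. By Lemma 4.1 with $r$ and $s$ exchanged, $F$ is a general bundle. By Atiyah's classification [A, T], it is a direct sum of $c=\gcd(s,\deg F)$ pairwise non-isomorphic stable bundles of equal rank and degree. Each summand varies in an irreducible fine moduli space.

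If $g_X\geq 2$, then $M_X$ is stable by assumption.

*Step 2: removing matching pairs.* A *matching pair* consists of subbundles $S_X\subset M_X$ and $S_Y\subset M_Y$ of the same rank $k$, with $0<k<s$, such that $\mu(S_X)=\mu(M_X)$, $\mu(S_Y)=\mu(M_Y)$, and the fibres agree at all nodes. We arrange that there is none. This is automatic if $M_X$ is stable, so let $X$ be elliptic and $M_X=M_1\oplus\dots\oplus M_c$. The only candidates for $S_X$ are the finitely many proper non-zero partial sums $M_J$.

By general position, $N=\bigcap_{i\ge2}M_{X,x_i}$ has dimension $n-(m-1)r>0$, and the map $M_{X,x_2}\to E_{X,x_1}$ is non-zero. We claim that for general data and for *every* $j$,

(i) the projection $N\subset M_{X,x_2}\to M_{j,x_2}$ is non-zero;

(ii) the map $M_{j,x_2}\to E_{X,x_1}$ is non-zero.

To see this, parametrize the data by the ordered summands together with the map $V^*\to\bigoplus H^0(M_j^*)$, and restrict to the open set where general position holds. This parameter space is irreducible, and the symmetric group acts on it by permuting the summands. Each of (i) and (ii) is an open condition that holds for some $j$. By symmetry, each holds on a non-empty open set for every $j$. This proves the claim.

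Choose $\tau\in N$ with non-zero component in every $M_{j,x_2}$. Choose $\lambda\in E_{X,x_1}^*\subset V^*$ that is non-zero on every $M_{j,x_2}$. For general $t\in\mathbb C$, consider the automorphism of $V$ given by
$$\theta_t(v)=v+t\lambda(v)\tau .$$
It fixes $M_{X,x_1}$ pointwise and preserves every $M_{X,x_i}$. So we may move the sequence on $X$ by $\theta_t$ and still glue it to the unchanged sequence on $Y$. The fibre of $M_J$ at $x_1$ does not change. Its fibres $\theta_t(M_{J,x_2})$ at $x_2$ are distinct for distinct $t$, because $\tau\notin M_{J,x_2}$ and $\lambda$ is non-zero on $M_{J,x_2}$.

On the other hand, a subbundle $S_Y\subset M_Y$ of slope $\mu(M_Y)$ is determined by its fibre at $y_1$. Indeed, for two such subbundles, $S_Y\to M_Y/S_Y'$ is a map of semistable bundles of equal slope, so it has constant rank. Hence each $M_J$ belongs to a matching pair for at most one $t$. We take $t$ general.

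*Step 3: smoothing.* We claim that $H^1(C_0,F\otimes E)=0$.

Suppose $d\ge rg+s$. The general bundle $E_X(-\sum x_i)$ has Euler characteristic $d-rg-s\ge0$, so its $H^1$ vanishes. Together with $H^1(E_Y)=0$, this gives $H^1(C_0,E)=0$. The claim follows since $F$ is generated.

Suppose instead that $Y=\mathbb P^1$. Then $E_Y$ is balanced, with summands of degree at least $\lfloor s/r\rfloor\ge m_0-2$. So the summands of $F_Y\otimes E_Y(-\sum y_i)$ have degree at least $-1$, and its $H^1$ vanishes. Also $H^1(F_X\otimes E_X)=0$, since $F_X$ is generated and $H^1(E_X)=0$. The claim follows again.

The bundle $F\otimes E$ is the pullback of the tangent bundle of the Grassmannian. So the map from $C_0$ to the Grassmannian extends, after an étale base change, to a one-parameter smoothing of $C_0$ [Ko, II.1.7]. The subspaces $H^0(E^*)\subset V^*$ and $H^0(F^*)\subset V$ vanish on $C_0$, because they vanish on $X$. These vanishings persist on nearby fibres, as do those of $H^1(F\otimes E)$ and, when $d\ge rg+s$, of $H^1(E)$.

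*Step 4: stability.* This is the usual specialization argument (cf. [CLV]). Suppose that $M$ is not stable on the geometric generic fibre. After a finite base change, a destabilizing subbundle of rank $k$ has a flat limit $S_0\subset M|_{C_0}$. It has rank $k$ on both components, and $\chi(S_0)\ge\frac ks\chi(M)$.

Let $S_X$ and $S_Y$ be the saturations of its images in $M_X$ and $M_Y$. Then $S_0$ has finite colength in the kernel of the difference map $S_X\oplus S_Y\to\bigoplus_iM_{x_i}$. Therefore
$$\begin{aligned}\chi(S_0)&\le\chi(S_X)+\chi(S_Y)-\sum_i\dim(S_{X,x_i}+S_{Y,y_i})\\&\le\tfrac ks\big(\chi(M_X)+\chi(M_Y)-ms\big)=\tfrac ks\chi(M).\end{aligned}$$
Equality must hold throughout. This makes $(S_X,S_Y)$ a matching pair, contrary to Step 2.

We have found the required point on one smooth curve. Since $H^1(F\otimes E)=0$, it deforms to the general curve of genus $g$. ∎

## 5. Proofs of Theorems 2 and 3

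**Proof of Theorem 2.** By Lemma 4.1, it suffices to find one point of $\mathcal N_C(d)$ with $F$ stable. We fix $r$ and $s$ and use induction on $g\ge3$.

Suppose first that $d<2s+r$. Since $d\ge rg+s$, we get $s>(g-1)r$. Hence $d/s<2+\frac1{g-1}$ and $d/r>2g-1$. Proposition 3.2(a) applies to the open subset of $\mathcal N_C(d)$ where $E$ is stable.

Suppose now that $d\ge2s+r$. Apply Proposition 4.3 with the following data.

| Range | $g_X$ | $g_Y$ | $m$ | $d_X$ |
|---|---|---|---|---|
| $g\le m_0$ | $1$ | $0$ | $g$ | $d-s$ |
| $g=m_0+1$ | $1$ | $1$ | $m_0$ | $d-r-s$ |
| $g\ge m_0+2$ | $g-m_0+1$ | $0$ | $m_0$ | $d-s$ |

In the first row, $d_X\ge r+s$ by assumption. In the other two, $d\ge rg+s$ gives
$$d_X\ge rg_X+(m_0-1)r\ge rg_X+s.$$
In the last row we have $3\le g_X<g$, so we take $X$ general and the induction hypothesis gives stability on $X$. ∎

**Proof of Theorem 3.** The case $d\ge rg+s$ follows from Theorem 2. Assume from now on that
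$$(2g-2)r<d<rg+s.$$
A semistable bundle of rank $r$ and degree $d$ has $h^0=d-r(g-1)<n$. So $S_0(r,d,n)=\emptyset$.

Put $\kappa=(g-1)d-gs-qr$. Note that $d<2s+r$ implies $(2g-3)r<2s$. Hence
$$d<2s+r\quad\Longrightarrow\quad d/s<2+\tfrac1{g-2}.\tag{6}$$

*Sufficiency of (2).* Suppose $d\ge2s+r$. Our assumption gives $s>(g-2)r$, so $g\le m_0$. Apply Proposition 4.3 with $g_X=1$, $g_Y=0$, $m=g$ and $d_X=d-s$. It gives $(F,V^*)\in S_0(s,d,n)$.

Suppose $d<2s+r$. Put
$$h=rg+s-d>0,\qquad e=d-(2g-2)r>0,\qquad r'=r-h.$$
Then $2r'=e+(d-2s)>e$. So we can take $\Xi$ to be a sum of $r'$ general line bundles with degrees in $\{0,1,2\}$ and total degree $e$. Since $g\ge3$, we have $H^0(\Xi)=0$. Also $K\otimes\Xi$ is generated, because a general line bundle of degree at least $g+1$ is generated. Finally,
$$h^1(\Xi)-h=r'(g-1)-e-h=\kappa\ge0.$$
Lemma 2.2 now gives a generated bundle $E$ of rank $r$ and degree $d$, with $h^0(E)=d-r(g-1)+h=n$. It defines a point of $\mathcal R_C(d)$ satisfying the open conditions of Proposition 3.2(b). By (6) and that proposition, $F$ is stable at some point satisfying the same conditions. There $H^0(E^*)=0$, so $(F,V^*)\in S_0(s,d,n)$.

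*Necessity of (2).* Let $(F,U)\in S_0(s,d,n)$. Since $h^0(F\otimes K)=d+s(g-1)<gn$, the map $\pi_K$ has a kernel. By (3), there is a non-zero map $Q\to F$ that sends $H^0(Q)$ into $U$. Thus $d\ge2s$.

If $d=2s$, this map embeds $Q$ as a subbundle of the same slope. Then $\alpha$-stability gives $g/(g-1)\le n/s$, that is, $d=2s\le(2g-2)r$. This is excluded, so $d>2s$.

If $d<2s+r$, then $(F,U)$ is good by (6) and Lemma 3.1(1), and $\operatorname{Hom}(F,Q)=0$ by slopes. Lemma 3.1(5) then says exactly that $\kappa\ge0$. If $d\ge2s+r$, then
$$2\kappa=g(d-2s-r)+(g-2)\big(d-(2g-3)r\big)>0.\qquad∎$$

## 6. Proof of Theorem 4

Write $g=2\gamma-2$ with $\gamma\ge4$. By Brill–Noether theory, $C$ has a generated line bundle $T$ of degree $\gamma$ with $h^0(T)=2$ and $h^1(T)=\gamma-1$. The Gieseker–Petri theorem and the base-point-free pencil trick give $H^1(T^2)=0$ [ACGH].

Let $D$ be a general effective divisor of degree $\gamma+1$. Then $H^1(T(D-p))=0$ for each $p\in D$. The kernel of $H^1(T(-D))\to H^1(T)$ has dimension $\gamma-1\ge3$. Three independent classes in this kernel define an extension
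$$0\to T^{\oplus3}\to E_0\to\mathcal O(D)\to0$$
in which the canonical section of $\mathcal O(D)$ lifts. We have $\deg E_0=4\gamma+1=2g+5$ and $H^1(E_0\otimes T)=0$.

*The bundle $E_0$ is stable.* A destabilizing proper subbundle $G$ has $\deg G>\gamma\operatorname{rk}G$. So it maps onto $\mathcal O(D)$ and meets $T^{\oplus3}$ in $T\otimes B$ for a proper subspace $B\subset\mathbb C^3$. This contradicts the independence of the three classes.

*Deformation to a generated system.* Let $V\subset H^0(E_0)$ be the 7-dimensional space spanned by $H^0(T)^{\oplus3}$ and the lifted section. It generates $E_0$ away from $D$. The snake lemma gives
$$0\to E_0^*\to V^*\otimes\mathcal O\to\mathcal G\to0,\qquad\mathcal G\cong T^{\oplus3}\oplus\mathcal O_D.$$
This is a smooth point $z_0$ of the Quot scheme of $V^*\otimes\mathcal O$, because $H^1(E_0\otimes\mathcal G)=0$.

Let $Z\subset\mathrm{Quot}\times C$ be the locus where the inclusion of the universal subsheaf drops rank. Its fibre over $z_0$ is $D$. At $p\in D$, the map $E_0^*|_p\to V^*$ has kernel $\mathcal O(-D)|_p$ and 4-dimensional cokernel $\mathcal G|_p$. So near $(z_0,p)$ the locus $Z$ is cut out by four equations. Their differential along the Quot scheme is the natural map
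$$H^0(E_0\otimes\mathcal G)\to(\mathcal O(D)\otimes\mathcal G)|_p .$$
This map is onto. For the summand $\mathcal O_D$ that is clear, and for the summands $T$ it follows from $H^1(T^2)=H^1(T(D-p))=0$. Hence $Z$ has codimension 4 at every point over $z_0$. Since $C$ is proper, a general point of the Quot scheme near $z_0$ lies outside the image of $Z$.

It follows that the generated systems $(E,V)$ with $E$ stable and $H^1(E\otimes T)=0$ form a non-empty open subset of $S_0(4,2g+5,7)$.

*The dual span is not semistable.* For every system in this open set, Riemann–Roch gives $h^0(E\otimes T)=13$. So the multiplication map
$$V\otimes H^0(T)\to H^0(E\otimes T),$$
whose source has dimension 14, has a non-zero kernel. By (1), that kernel is $\operatorname{Hom}(F,T)$. Since $\mu(F)=(4\gamma+1)/3>\gamma=\deg T$, the bundle $F$ is not semistable. ∎
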